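\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TFAb}{\operatorname{TFAb}}
\newcommand{\FD}{\operatorname{FD}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}


\begin{document}

\title[$\FD_1$ and effective $\Sigma_3$ isomorphism relations]{Fields of transcendence degree one and effective $\Sigma_3$ isomorphism relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\FD_r$ for the countable fields of transcendence degree $r$ over $\Q$, and $\TFAb_r$ for the torsion-free abelian groups of rank $r$. Ho, Knight, and Miller gave functorial Turing computable embeddings of $\TFAb_r$ in $\FD_r$ and of $\FD_r$ in $\FD_{r+1}$, and asked whether the transcendence degree can be lowered. We show that degree $1$ always suffices for a Turing computable embedding. In fact, an effective $\Sigma_3$ class of structures has such an embedding in $\FD_1$ if and only if its isomorphism relation is effective $\Sigma_3$. In particular, one Turing operator embeds all the classes $\FD_r$ and $\TFAb_r$ in $\FD_1$. Isomorphism on $\FD_1$ is universal among essentially countable Borel equivalence relations, which answers a question of Thomas and Velickovic. For functorial embeddings the answer is the opposite: $\FD_r$ and $\TFAb_r$ embed functorially in $\FD_d$ only when $r\leq d$.
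\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Torsion-free abelian groups of finite rank and fields of finite transcendence degree can both be described by naming a finite basis and listing the equations over it that have solutions. The difficulty in classifying them comes from the freedom in choosing the basis, and one may ask whether this difficulty grows with the size of the basis. We write $\TFAb_r$ for the groups of rank $r$, and $\FD_r$ for the fields of characteristic $0$ with transcendence degree $r$. The unions of these classes over all finite $r$ are $\TFAb$ and $\FD$. We compare classes by Borel embeddings ($\leq_B$), by Turing computable embeddings ($\leq_{tc}$), and by Turing computable embeddings that are functorial. These notions are reviewed in Section~\ref{sec:background}.

For the groups, the difficulty does grow \cite{H,T}.

\begin{thm}[Hjorth, Thomas]
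\label{thm:HT}
If $r\geq 1$, then $\TFAb_{r+1}\not\leq_B\TFAb_r$.
\end{thm}

For the fields, the growth eventually stops. Thomas and Velickovic \cite{TV} proved that isomorphism on $\FD_{13}$ is universal among essentially countable Borel equivalence relations, so that $\FD_r\leq_B\FD_{13}$ for every $r$. They asked whether $\FD_1$ is already universal. Their embeddings are not computable. The effective theory was taken up by Ho, Knight, and Miller, who proved the following \cite[Theorems 4.1 and 5.8]{HKM}.

\begin{thm}[Ho--Knight--Miller]
\label{thm:HKM}
There are functorial Turing computable embeddings of $\TFAb_r$ in $\FD_r$ for $r\geq 1$, and of $\FD_r$ in $\FD_{r+1}$ for $r\geq 0$.
\end{thm}

They also showed that $\FD_1\not\leq_B\FD_0$. In \cite[Question 5.9]{HKM}, they asked for which $r$ there is a Turing computable embedding of $\FD_{r+1}$ in $\FD_r$, whether it can be functorial, and whether there is at least a Borel embedding when $1\leq r\leq 12$.

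We answer all of these questions. Our main theorem shows that, for embeddings in $\FD_1$, all that matters about the classes above is the complexity of their isomorphism relations.

\begin{thm}
\label{thm:main}
Let $K$ be an effective $\Sigma_3$ class of structures, closed under isomorphism. The following are equivalent:
\begin{enumerate}
\item $K\leq_{tc}\FD_1$;
\item the isomorphism relation on $K$ is effective $\Sigma_3$.
\end{enumerate}
\end{thm}

\begin{cor}
\label{cor:main}\
\begin{enumerate}
\item The classes $\FD$ and $\TFAb$, and the class of infinite finitely generated groups, all have Turing computable embeddings in $\FD_1$.
\item For all $r\geq 1$, we have $\FD_r\equiv_{tc}\FD_1$.
\item Isomorphism on $\FD_1$ is universal among essentially countable Borel equivalence relations.
\item For all $d,r\geq 1$, we have $\FD_d\not\leq_B\TFAb_r$.
\end{enumerate}
\end{cor}

Part (4) settles a problem raised in the introduction of \cite{HKM}. It strengthens \cite[Theorem 6.7]{HKM}, which excludes functorial embeddings of $\FD_d$ in $\TFAb_1$. The hypothesis on $K$ in Theorem~\ref{thm:main} says that $K$ has a computable $\Sigma_3$ axiomatization. We will see in Proposition~\ref{prop:sharp} that $\Pi_3$ would not be enough.

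Two earlier results are close in spirit to Theorem~\ref{thm:main}. By work of Hjorth, Kechris, and Louveau \cite{HK,HKL}, a $\mathbf{\Sigma}^0_3$ isomorphism relation is essentially countable, so it is \emph{Borel} reducible to isomorphism on $\FD_{13}$. By \cite[Theorem 7.3]{HKM}, every effective $\Sigma_3$ equivalence relation has a computable \emph{countable} reduction to isomorphism on $\TFAb_1$. Such a reduction is given a whole sequence of inputs at once, and only has to be correct on that sequence.

Our embeddings are not functorial, and this cannot be helped. The next theorem shows that, among functorial embeddings, those of Theorem~\ref{thm:HKM} use the least possible transcendence degree.

\begin{thm}
\label{thm:functor}
Let $r\geq 1$ and $d\geq 0$, and let $K$ be either $\FD_r$ or $\TFAb_r$. There is a functorial Turing computable embedding of $K$ in $\FD_d$ if and only if $r\leq d$.
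\end{thm}

The proof of Theorem~\ref{thm:main} passes through labelings of a free group, taken up to translation. In Section~\ref{sec:fields}, we code labelings in fields of transcendence degree $1$. In Section~\ref{sec:types}, we code a structure in a labeling, given a suitable finite tuple. Being suitable is a $\Pi_2$ condition, so we must guess at the tuple, and in Section~\ref{sec:guess} we show how to hide the effects of wrong guesses. Section~\ref{sec:consequences} gives the consequences. Theorem~\ref{thm:functor} is proved in Section~\ref{sec:functors}, which is independent of Sections~\ref{sec:fields}--\ref{sec:consequences}.

\section{Embeddings, functors, and existential types}
\label{sec:background}

Languages are computable and relational, with operations represented by their graphs. The space $\Mod(L)$ of $L$-structures with universe $\omega$ is identified with $2^\omega$ through atomic diagrams. Classes are closed under isomorphism, and we allow ourselves to speak of a countably infinite structure when we mean a copy with universe~$\omega$. A subset of $\Mod(L)$ or of $\Mod(L)^2$ is \emph{effective $\Sigma_3$} if it has the form $\bigcup_i\bigcap_j U_{i,j}$, where the $U_{i,j}$ are uniformly c.e.\ unions of basic clopen sets. The isomorphism relation on $K$ is the set $\{(\A,\B)\in K^2:\A\cong\B\}$. When $K$ is effective $\Sigma_3$, this set is effective $\Sigma_3$ just if it is the intersection of $K^2$ with an effective $\Sigma_3$ set.

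An \emph{embedding} of $K$ in $K'$ is a map $\Phi:K\to K'$ such that $\A\cong\B$ if and only if $\Phi(\A)\cong\Phi(\B)$. We write $K\leq_B K'$ if there is a Borel embedding \cite{FS}, and $K\leq_{tc}K'$ if there is one computed by a Turing operator on atomic diagrams \cite{CCKM}. A Turing operator $\Phi:K\to K'$ is \emph{functorial} if a second operator takes each isomorphism $f:\A\to\B$, together with $\A$ and $\B$, to an isomorphism $\Phi(\A)\to\Phi(\B)$, respecting identities and composition \cite{MPSS}.

An \emph{existential formula} is a finitary formula built from quantifier-free formulas using $\wedge$ and $\exists$. Each formula comes with a specified list of free variables. We write $\tp^\A(\bar a)$, or just $\tp(\bar a)$, for the set of existential formulas true of $\bar a$ in $\A$. The word \emph{type} always refers to such a set.

We say that a tuple $\bar a$ \emph{spans} a field of characteristic $0$ if the field is algebraic over $\Q(\bar a)$. It spans a torsion-free abelian group if every element has a multiple $ny$, with $n>0$, in $\langle\bar a\rangle$. The following is well known; compare \cite[Proposition 1.1]{HKM}.

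\begin{lem}
\label{lem:sigma3}
Two members of $\FD$, or two members of $\TFAb$, are isomorphic if and only if they have spanning tuples of the same type. The isomorphism relations on $\FD$, on $\TFAb$, and on the infinite finitely generated groups are effective $\Sigma_3$.
\end{lem}

\begin{proof}
Suppose that $\bar a$ and $\bar b$ span the fields $F$ and $F'$ and have the same type. Each finite extension of $\Q(\bar a)$ inside $F$ has at least one, and only finitely many, embeddings in $F'$ taking $\bar a$ to $\bar b$. By K\"onig's Lemma, $F$ itself has such an embedding. Likewise, $F'$ embeds in $F$ with $\bar b$ going to $\bar a$. An endomorphism of an algebraic extension over the base field is onto, so these embeddings are isomorphisms. For $\TFAb$, we send the solution of $ny=\sum m_ia_i$ to the solution of $ny=\sum m_ib_i$. For finitely generated groups, we use generating tuples in place of spanning tuples.

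The field and group axioms, spanning, generating, and equality of types are all effective $\Pi_2$ conditions. Quantifying over the two tuples gives an effective $\Sigma_3$ definition of isomorphism.
\end{proof}

Finally, let $\Gamma$ be the free group on generators $\gamma_0,\gamma_1,\ldots$. A \emph{labeling} of $\Gamma$ is a set $S\subseteq\Gamma\times\omega$. If $(g,j)\in S$, we say that $g$ carries the label $j$. The \emph{translates} of $S$ are the labelings
\[ Sh=\{(gh,j):(g,j)\in S\},\qquad h\in\Gamma. \]
Our procedures will enumerate labelings, but will not in general compute them.

\section{Coding labelings in $\FD_1$}
\label{sec:fields}

\begin{thm}
\label{thm:coding}
To each labeling $S$ of $\Gamma$ we can assign a field $F_S\in\FD_1$ so that $F_S\cong F_{S'}$ if and only if $S'$ is a translate of $S$. A copy of $F_S$ can be computed uniformly from any enumeration of $S$.
\end{thm}

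We will mark elements of a rational function field by adjoining roots of them. This is a familiar way to code information in fields; see \cite{FK,FS}. The issue in transcendence degree $1$ is to recover the marked elements, which are all algebraically dependent on one another.

First we realize $\Gamma$ as a group of fractional linear transformations over $\Q$, by the usual ping-pong argument. Put
\[ \gamma_i(z)=6i+3+\frac{1}{z-(6i+6)},\qquad I_i^+=[6i+2,6i+4],\qquad I_i^-=[6i+5,6i+7]. \]
These intervals are pairwise disjoint. On $\R\cup\{\infty\}$, the map $\gamma_i$ takes the complement of $I_i^-$ into $I_i^+$, and $\gamma_i^{-1}$ takes the complement of $I_i^+$ into $I_i^-$. Hence, a nontrivial reduced word takes each of $\infty,0,-1,-2,\ldots$ into one of the intervals. It follows that the action is faithful, and that the points
\[ z_{g,j}=g^{-1}(-j)\quad(g\in\Gamma,\ j\in\omega),\qquad z_{g,\infty}=g^{-1}(\infty)\quad(g\in\Gamma) \]
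are all distinct.

Let $k=\overline{\Q}$, and let $t$ be transcendental. The function $u_{g,j}=g(t)+j\in\Q(t)$ has a simple zero at $z_{g,j}$, a simple pole at $z_{g,\infty}$, and no other zeros or poles. Let $p_0<p_1<\cdots$ be the primes. Given $S$, put
\[ S^*=\{(g,2j):g\in\Gamma,\ j\in\omega\}\cup\{(g,2j+1):(g,j)\in S\}, \]
and, inside a fixed algebraic closure of $k(t)$, let
\[ F_S=k(t)\bigl(u_{g,j}^{1/p_j}:(g,j)\in S^*\bigr). \]
Since $k$ contains the roots of unity, the choice of roots does not matter.

Suppose that $k(t)\subseteq E\subseteq F_S$. Then $F_S/E$ is abelian, and its maximal $p_j$-subextension is generated by the roots $u_{g,j}^{1/p_j}$ with $(g,j)\in S^*$. By Kummer theory, any $w\in E^\times$ that is a $p_j$-th power in $F_S$ has the form
\begin{equation}
\label{eq:kummer}
w=y^{p_j}\prod_{g\,:\,(g,j)\in S^*}u_{g,j}^{n_g},
\end{equation}
where $y\in E^\times$ and the $n_g$ are integers, almost all $0$.

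\begin{lem}
\label{lem:labels}
The element $u_{g,j}$ is a $p_j$-th power in $F_S$ if and only if $(g,j)\in S^*$.
\end{lem}

\begin{proof}
One direction is clear. For the other, apply \eqref{eq:kummer} with $E=k(t)$ and $w=u_{g,j}$. The left side has order $1$ at $z_{g,j}$. If $(g,j)\notin S^*$, then the order of the right side at this point is divisible by $p_j$.
\end{proof}

\begin{lem}
\label{lem:recognize}
Suppose that $x\in F_S\setminus k$, and that $x+j$ is a $p_j$-th power in $F_S$ for every even $j$. Then $x=g(t)$ for some $g\in\Gamma$.
\end{lem}

\begin{proof}
Let $E=k(t,x)$, a function field in one variable over $k$, and let $N=[E:k(t)]$. Let $Y$ be the finite set of points of $\mathbb{P}^1(k)$ that ramify in $E/k(t)$ or lie under a pole of $x$. All sufficiently large even $j$ have the following properties:
\begin{enumerate}
\item $p_j>N+1$;
\item every zero of $x+j$ in $E$ is simple;
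\item none of the points $z_{g,j}$, for $g\in\Gamma$, lies in $Y$.
\end{enumerate}
Here (2) holds because only finitely many places ramify in $E/k(x)$, and (3) holds because the points $z_{g,j}$ are distinct.

Fix such a $j$, let $p=p_j$, and write $x+j$ in the form \eqref{eq:kummer}. Since $x+j$ has a simple zero, it is not a $p$-th power in $E$. So there is some $g$ with $p\nmid n_g$. Let $P$ be a place of $E$ over $z_{g,j}$. It is unramified, so $v_P(x+j)\equiv n_g\not\equiv0\pmod p$. It is not a pole of $x$, so it is a zero of $x+j$. Thus $x$ and $g(t)$ both take the value $-j$ at $P$. Moreover, (2) gives $n_g\equiv 1\pmod p$.

Now let $P'$ be a place of $E$ over $z_{g,\infty}$, with ramification index $e\leq N$. Then $v_{P'}(x+j)\equiv-e\pmod p$. By (1), this order is neither $0$ nor $1$, so by (2) it is negative. Therefore $z_{g,\infty}\in Y$.

Only finitely many $g$ have $z_{g,\infty}\in Y$, so some one $g$ arises from infinitely many $j$. For this $g$, the function $x-g(t)$ has infinitely many zeros, so it is $0$.
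\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coding}]
The automorphism of $k(t)$ over $k$ with $t\mapsto h(t)$ takes $u_{g,j}$ to $u_{gh,j}$. Any extension of it to the algebraic closure maps $F_S$ onto $F_{Sh}$.

Conversely, let $f:F_S\to F_{S'}$ be an isomorphism. Then $f(t)\notin k$, and $f(t)+j$ is a $p_j$-th power for every even $j$. By Lemma~\ref{lem:recognize}, $f(t)=h(t)$ for some $h\in\Gamma$. The functions $u_{g,j}$ have rational coefficients, so $f(u_{g,j})=u_{gh,j}$. Lemma~\ref{lem:labels} now gives $S'=Sh$.

Fix a computable copy of $\overline{k(t)}$. From an enumeration of $S$, we list the elements of $F_S$ without repetition, and we pull back the field operations to $\omega$.
\end{proof}

\section{Coding structures in labelings}
\label{sec:types}

\subsection{Atomic tuples}

\begin{defn}
An existential formula $\psi(\bar x,\bar y)$ \emph{isolates $\bar c$ over $\bar a$} in $\A$ if $\A\models\psi(\bar a,\bar c)$, and $\tp(\bar a\bar c')=\tp(\bar a\bar c)$ whenever $\A\models\psi(\bar a,\bar c')$. The tuple $\bar a$ is \emph{atomic} if every tuple in $\A$ is isolated over $\bar a$ by some existential formula.
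\end{defn}

This is a form of the existential atomicity studied by Montalb\'an \cite{M}, and Lemma~\ref{lem:bf} below is the standard uniqueness argument for atomic structures. Note that a tuple containing an atomic tuple is atomic. Also, an isolating formula remains isolating if we conjoin it with any existential formula true of $\bar a\bar c$.

\begin{lem}
\label{lem:transfer}
Suppose that $\psi$ isolates $\bar c$ over $\bar a$ in $\A$. If $\B\models\psi(\bar b,\bar d)$ and $\tp^\B(\bar b)\subseteq\tp^\A(\bar a)$, then $\tp^\B(\bar b\bar d)\subseteq\tp^\A(\bar a\bar c)$.
\end{lem}

\begin{proof}
If $\chi\in\tp(\bar b\bar d)$, then $\exists\bar y\,(\psi\wedge\chi)$ is true of $\bar b$, and hence of $\bar a$. Any witness $\bar c'$ has $\tp(\bar a\bar c')=\tp(\bar a\bar c)$, so $\chi\in\tp(\bar a\bar c)$.
\end{proof}

\begin{lem}
\label{lem:bf}
If $\A$ and $\B$ have atomic tuples of the same type, then $\A\cong\B$.
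\end{lem}

\begin{proof}
We show that the pairs $(\bar a,\bar b)$ of atomic tuples of the same type form a back-and-forth family. Given $c\in\A$, let $\psi$ isolate $c$ over $\bar a$. There is some $d\in\B$ with $\B\models\psi(\bar b,d)$, and Lemma~\ref{lem:transfer} gives $\tp(\bar bd)\subseteq\tp(\bar ac)$. In particular, a formula isolating $d$ over $\bar b$ is true of $\bar ac$. A second use of Lemma~\ref{lem:transfer} gives the reverse inclusion. The other direction is symmetric.
\end{proof}

\subsection{The labeling attached to a tuple}

The following construction adapts the usual embedding of a group action in a shift \cite{DJK}. We have no group action here, so we let the generators stand for definable relations.

Let $(\varphi_i(\bar x;\bar y))_{i\in\omega}$ be an effective list of all existential formulas with the free variables divided into two lists. In any structure, we define a binary relation $R_g$ on finite tuples for each $g\in\Gamma$. The relation $R_1$ is equality. The relation $R_{\gamma_i}$ is defined by $\varphi_i$, and holds only between tuples of the appropriate lengths. The relation $R_{\gamma_i^{-1}}$ is its converse. For a \emph{reduced} word $g=\sigma_n\cdots\sigma_1$, we put $\bar a\mathrel{R_g}\bar b$ if there is a sequence
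\[ \bar a=\bar c_0\mathrel{R_{\sigma_1}}\bar c_1\mathrel{R_{\sigma_2}}\cdots\mathrel{R_{\sigma_n}}\bar c_n=\bar b. \]
Then $R_{g^{-1}}$ is the converse of $R_g$. For tuples of given lengths, $R_g$ is defined by an existential formula, which we can find effectively and which does not depend on the structure. For $\bar a$ in $\A$, let
\[ T_g(\bar a)=\bigcup\{\tp(\bar b):\bar a\mathrel{R_g}\bar b\},\qquad T(\A,\bar a)=\{(g,\theta):\theta\in T_g(\bar a)\}. \]
Identifying formulas with their G\"odel numbers, we regard $T(\A,\bar a)$ as a labeling of~$\Gamma$. We have $\theta\in T_g(\bar a)$ just if $\exists\bar y\,(\bar x\mathrel{R_g}\bar y\wedge\theta(\bar y))$ is true of $\bar a$. So $T(\A,\bar a)$ depends only on $\tp(\bar a)$, and it is c.e.\ in $\A$, uniformly in $\A$ and $\bar a$.

\begin{prop}
\label{prop:translate}
Let $\bar a$ be atomic in $\A$, and let $\bar b$ be atomic in $\B$. Then $\A\cong\B$ if and only if $T(\A,\bar a)$ is a translate of $T(\B,\bar b)$.
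\end{prop}

\begin{proof}
Suppose first that $\A\cong\B$. We may assume that $\A=\B$. Taking a conjunction, we find $\varphi_i(\bar x;\bar y)$ that isolates both $\bar b$ over $\bar a$ and $\bar a$ over $\bar b$. Let $\gamma=\gamma_i$, and let $g$ be a reduced word. If $g$ does not end in $\gamma^{-1}$, then
\[ T_{g\gamma}(\bar a)=\bigcup\{T_g(\bar b'):\A\models\varphi_i(\bar a;\bar b')\}=T_g(\bar b), \]
since every such $\bar b'$ has the type of $\bar b$. If $g$ is the reduced word $g'\gamma^{-1}$, then similarly
\[ T_g(\bar b)=\bigcup\{T_{g'}(\bar a'):\A\models\varphi_i(\bar a';\bar b)\}=T_{g'}(\bar a)=T_{g\gamma}(\bar a). \]
Thus $T(\A,\bar a)=T(\A,\bar b)\gamma$.

Now suppose that $T(\A,\bar a)=T(\B,\bar b)h$. Comparing the labels at $h$ and at $1$, we get
\begin{equation}
\label{eq:two}
T_h(\bar a)=\tp(\bar b),\qquad T_{h^{-1}}(\bar b)=\tp(\bar a).
\end{equation}
By the first equation, there is some $\bar b'$ in $\A$ with $\bar a\mathrel{R_h}\bar b'$, and $\tp(\bar b')\subseteq\tp(\bar b)$. Choose $\psi(\bar x,\bar y)$ isolating $\bar b'$ over $\bar a$, with $\bar x\mathrel{R_h}\bar y$ as a conjunct. The formula $\exists\bar x\,\psi$ is true of $\bar b'$, and hence of $\bar b$. So $\B\models\psi(\bar a',\bar b)$ for some $\bar a'$. Then $\bar b\mathrel{R_{h^{-1}}}\bar a'$, and the second equation in \eqref{eq:two} gives $\tp(\bar a')\subseteq\tp(\bar a)$. By Lemma~\ref{lem:transfer},
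\[ \tp(\bar a'\bar b)\subseteq\tp(\bar a\bar b'). \]
In particular, a formula isolating $\bar a'$ over $\bar b$ is true of $\bar a\bar b'$. Since $\tp(\bar b')\subseteq\tp(\bar b)$, Lemma~\ref{lem:transfer}, with the structures exchanged, gives the reverse inclusion. Both $\bar a\bar b'$ and $\bar a'\bar b$ are atomic, so $\A\cong\B$ by Lemma~\ref{lem:bf}.
\end{proof}

\subsection{Finding the type of an atomic tuple}

Because $T(\A,\bar a)$ depends only on $\tp(\bar a)$, we need not recognize the atomic tuples themselves. It is enough to find the type of one. We do this by a Baire category argument, related to the connection between Scott sentences and atomicity in \cite{M}.

For a permutation $\pi$ of $\omega$, let $\A_\pi$ be the structure for which $\pi:\A_\pi\to\A$ is an isomorphism. Let $\bar a$ be a tuple of $n$ distinct elements of $\A$, and let $\bar n=(0,\ldots,n-1)$. Write $[\bar a]$ for the set of permutations that take $\bar n$ to $\bar a$, and put
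\[ C_{\bar a}=\{\M\in\Mod(L):\tp^\M(\bar n)\subseteq\tp^\A(\bar a)\}. \]

\begin{lem}
\label{lem:closure}
The set $C_{\bar a}$ is the closure of $\{\A_\pi:\pi\in[\bar a]\}$.
\end{lem}

\begin{proof}
The set $C_{\bar a}$ is closed and contains these copies. Let $\M\in C_{\bar a}$, and let $\rho(0,\ldots,l-1)$ be a finite part of its diagram, where $l\geq n$. The existential formula saying that $\bar x$ extends to a tuple of $l$ distinct elements satisfying $\rho$ is true of $\bar a$. The witnesses give $\pi\in[\bar a]$ with $\A_\pi\models\rho(0,\ldots,l-1)$.
\end{proof}

\begin{prop}
\label{prop:good}
Suppose that the isomorphism relation on $K$ is effective $\Sigma_3$. To each $\A\in K$ we can assign a nonempty set of \emph{good} pairs $(i,\bar a)$, which is $\Pi^0_2$ relative to $\A$, uniformly in $\A$, so that for each good pair, $\tp(\bar a)$ is the type of some atomic tuple in $\A$.
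\end{prop}

\begin{proof}
Taking a section of the isomorphism relation, we write the set of copies of $\A$ as $\bigcup_i\bigcap_jU_{i,j}$, where the $U_{i,j}$ are open and uniformly c.e.\ in $\A$. For $\bar a$ a tuple of distinct elements, call $(i,\bar a)$ \emph{good} if $U_{i,j}\cap C_{\bar a}$ is dense in $C_{\bar a}$ for every $j$.

By Lemma~\ref{lem:closure}, the statement that a basic clopen set meets $C_{\bar a}$ is $\Sigma^0_1$ in $\A$. Goodness says that for each $j$ and each basic clopen $V$ meeting $C_{\bar a}$, some basic clopen $V'$ enumerated into $U_{i,j}$ is such that $V\cap V'$ meets $C_{\bar a}$. This is $\Pi^0_2$ in $\A$.

The sets $\{\pi:\A_\pi\in\bigcap_jU_{i,j}\}$ cover the Polish space of permutations of $\omega$. By the Baire Category Theorem, one of them is dense in some $[\bar a]$. The map $\pi\mapsto\A_\pi$ is continuous, so Lemma~\ref{lem:closure} shows that the corresponding pair $(i,\bar a)$ is good.

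Now let $(i,\bar a)$ be any good pair, with $\bar a$ of length $n$, and let $C=C_{\bar a}$. For tuples $\bar m$ in $\omega$ and $\bar c$ in $\A$ with $|\bar c|=n+|\bar m|$, the set
\[ Z_{\bar m,\bar c}=\{\M\in C:\tp^\M(\bar n\bar m)\subseteq\tp^\A(\bar c)\} \]
is closed, so its boundary in $C$ is nowhere dense in $C$. For each $\theta\in\tp(\bar a)$, the structures satisfying $\theta(\bar n)$ form a dense open subset of $C$. Hence, there is some $\M\in C$ that lies in every $U_{i,j}$, has $\tp^\M(\bar n)=\tp^\A(\bar a)$, and avoids the boundaries of all the sets $Z_{\bar m,\bar c}$. Then $\M\cong\A$, and it remains to show that $\bar n$ is atomic in $\M$.

Given $\bar m$, let $\bar c$ be the image of $\bar n\bar m$ under an isomorphism from $\M$ to $\A$. Then $\M$ lies in $Z_{\bar m,\bar c}$, and so in its interior relative to $C$. Choose a finite part $\rho(0,\ldots,l-1)$ of the diagram of $\M$, with $l$ greater than all entries of $\bar n\bar m$, such that every member of $C$ satisfying $\rho$ lies in $Z_{\bar m,\bar c}$. Let $\psi_{\bar m}(\bar x,\bar y)$ say that there are distinct $z_0,\ldots,z_{l-1}$ satisfying $\rho$ such that $\bar x$ and $\bar y$ are the subtuples indexed by $\bar n$ and $\bar m$. This formula is true of $\bar n\bar m$.

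Suppose that $\M\models\psi_{\bar m}(\bar n,\bar m')$. The witnesses give a permutation $\pi$ fixing $\bar n$ and taking $\bar m$ to $\bar m'$, such that $\M_\pi$ satisfies $\rho$. Since $\M_\pi\in C$, we get
\[ \tp^\M(\bar n\bar m')=\tp^{\M_\pi}(\bar n\bar m)\subseteq\tp^\A(\bar c)=\tp^\M(\bar n\bar m). \]
In particular, $\psi_{\bar m'}$ is true of $\bar n\bar m$, and the same argument gives the reverse inclusion. Thus $\psi_{\bar m}$ isolates $\bar m$ over $\bar n$.
\end{proof}

\section{A $tc$-embedding into $\FD_1$}
\label{sec:guess}

We cannot expect to identify a good pair, even in the limit. We may have to leave the correct pair infinitely often to work on others, and labels cannot be withdrawn once they are enumerated. We therefore pad each labeling so that it already contains whatever a wrong guess might leave behind.

Let $\Delta$ be the free group on the generators of $\Gamma$ together with new generators $\delta_0,\delta_1,\ldots$. Labelings of $\Delta$ and their translates are defined as before. Each element of $\Delta\setminus\Gamma$ is uniquely a reduced word $u\delta_e^{\pm1}g$ with $g\in\Gamma$. Let $D_0,D_1,\ldots$ be an effective list of the finite subsets of $\Delta\times\omega$, in which each set appears infinitely often.

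\begin{defn}
For a labeling $S$ of $\Gamma$, the labeling $\widehat S$ of $\Delta$ is as follows.
\begin{enumerate}
\item An element $g\in\Gamma$ carries the label $0$, and the labels $j+2$ for $(g,j)\in S$.
\item A reduced word $u\delta_eg$, with $g\in\Gamma$, carries every label.
\item A reduced word $u\delta_e^{-1}g$, with $g\in\Gamma$, carries the labels $j$ for which $(u,j)\in D_e$.
\end{enumerate}
\end{defn}

We can enumerate $\widehat S$ uniformly from an enumeration of $S$.

\begin{lem}
\label{lem:hat}
The labeling $\widehat{S'}$ is a translate of $\widehat S$ if and only if $S'$ is a translate of $S$.
\end{lem}

\begin{proof}
For $h\in\Gamma$, we have $\widehat{Sh}=\widehat Sh$. For the converse, we claim that in any labeling of the form $\widehat S$, the only coset $\Gamma h$ on which every element carries $0$ and none carries $1$ is $\Gamma$ itself. Indeed, if $h=u\delta_e^{\pm1}g$, then all elements of $\Gamma h$ have reduced form $u'\delta_e^{\pm1}g$, with the same $e$, the same sign, and the same $g$. If the sign is positive, then they all carry $1$. If it is negative, then only finitely many of them carry any label. This proves the claim.

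So if $\widehat{S'}=\widehat Sh$, then $h\in\Gamma$. Comparing the labels $j+2$ on $\Gamma$, we get $S'=Sh$.
\end{proof}

\begin{lem}
\label{lem:absorb}
Given a finite set $D\subseteq\Delta\times\omega$, we can effectively find $h\in\Delta$ such that, for all labelings $S$ and $S'$ of $\Gamma$,
\[ D\subseteq\widehat S\quad\Longrightarrow\quad D\subseteq\widehat{S'}h\subseteq\widehat S. \]
\end{lem}

\begin{proof}
Choose $e$ such that $D_e=D$ and $\delta_e^{\pm1}$ occurs in no word of $D$, and let $h=\delta_e$. If $(u,j)\in D$, then $(u\delta_e^{-1},j)\in\widehat{S'}$ by clause (3). Thus $D\subseteq\widehat{S'}h$.

Now let $(w,j)\in\widehat{S'}$, with $w$ reduced. If $w$ ends in $\delta_e^{-1}$, then $(w\delta_e,j)\in D\subseteq\widehat S$, by clause (3). Otherwise, $w\delta_e$ is reduced, and $(w\delta_e,j)\in\widehat S$ by clause (2).
\end{proof}

\begin{prop}
\label{prop:guess}
Suppose that $S_0,S_1,\ldots$ are labelings of $\Gamma$ that are uniformly c.e.\ in $X$, and that $G\subseteq\omega$ is nonempty and $\Pi^0_2$ in $X$. Uniformly in $X$ and the indices, we can enumerate a translate of $\widehat{S_n}$, where $n$ is the least element of $G$.
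\end{prop}

\begin{proof}
Using $X$, we compute a sequence $n_0,n_1,\ldots$ in which exactly the members of $G$ occur infinitely often. At the start of stage $s$, we will have enumerated a finite set $B_s$, and we will have a list $h_0,\ldots,h_m$ of elements of $\Delta$ such that
\begin{equation}
\label{eq:chain}
B_s\subseteq\widehat{S_m}h_m\subseteq\cdots\subseteq\widehat{S_1}h_1\subseteq\widehat{S_0}h_0.
\end{equation}
We begin with $B_0=\emptyset$, $m=0$, and $h_0=1$. Such a list can always be lengthened effectively: apply Lemma~\ref{lem:absorb} to $D=B_sh_m^{-1}$, and put $h_{m+1}=hh_m$.

At stage $s$, we lengthen or truncate the list so that its last entry has index $n_s$. We then form $B_{s+1}$ by adding to $B_s$ the pairs that appear within $s$ steps in the enumeration of $\widehat{S_{n_s}}h_{n_s}$. This preserves \eqref{eq:chain}.

Let $n$ be the least element of $G$. For all sufficiently large $s$, we have $n_s\geq n$. So, from some stage on, $h_n$ is defined and is never discarded. By \eqref{eq:chain}, $\bigcup_sB_s\subseteq\widehat{S_n}h_n$. Since $n_s=n$ infinitely often, equality holds.
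\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Phi$ is a $tc$-embedding of $K$ in $\FD_1$. The isomorphism relation on $K$ consists of the pairs in $K^2$ whose images under $\Phi$ are isomorphic members of $\FD$. This is effective $\Sigma_3$, by Lemma~\ref{lem:sigma3} and the hypothesis on $K$.

Conversely, suppose that the isomorphism relation on $K$ is effective $\Sigma_3$, and let $\A\in K$. List the pairs $(i,\bar a)$ as $(i_n,\bar a_n)_{n\in\omega}$. Let $S_n=T(\A,\bar a_n)$, and let $G$ be the set of $n$ for which $(i_n,\bar a_n)$ is good, as in Proposition~\ref{prop:good}. By Proposition~\ref{prop:guess}, we can enumerate, uniformly in $\A$, a translate $B(\A)$ of $\widehat{S_n}$ for some $n\in G$. For this $n$, we have $S_n=T(\A,\bar a)$ for some atomic tuple $\bar a$ in $\A$. By Proposition~\ref{prop:translate} and Lemma~\ref{lem:hat}, structures $\A,\B\in K$ are isomorphic if and only if $B(\A)$ is a translate of $B(\B)$.

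Identify $\Delta$ with $\Gamma$ by a computable bijection between their generators, and let $\Phi(\A)$ be the copy of $F_{B(\A)}$ given by Theorem~\ref{thm:coding}. Then $\Phi$ is a $tc$-embedding of $K$ in $\FD_1$.
\end{proof}

\begin{remark}
The proof relativizes. Thus a $\mathbf{\Sigma}^0_3$ class has a continuous embedding in $\FD_1$ if and only if its isomorphism relation is $\mathbf{\Sigma}^0_3$.
\end{remark}

\section{Consequences and limitations}
\label{sec:consequences}

\subsection{Groups and fields}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) The isomorphism relations on these classes are effective $\Sigma_3$, by Lemma~\ref{lem:sigma3}. Restricting to the diagonal shows that the classes are effective $\Sigma_3$ as well. So Theorem~\ref{thm:main} applies.

(2) We have $\FD_r\leq_{tc}\FD_1$ by (1), and $\FD_1\leq_{tc}\FD_r$ by Theorem~\ref{thm:HKM}.

(3) By the Feldman--Moore Theorem \cite{FM}, every countable Borel equivalence relation on $2^\omega$ is the orbit relation of a Borel action of $\Gamma$. As in \cite{DJK}, send $x$ to the labeling $S_x=\{(g,j):(g\cdot x)(j)=1\}$. Then $x$ and $y$ lie in the same orbit if and only if $S_y$ is a translate of $S_x$. By Theorem~\ref{thm:coding}, the map $x\mapsto F_{S_x}$ is a Borel reduction to isomorphism on $\FD_1$. That the latter relation is essentially countable is known \cite{HK,TV}. It also follows from the proof of Theorem~\ref{thm:main}, since the map $\A\mapsto B(\A)$ is Borel.

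(4) If $\FD_d\leq_B\TFAb_r$, then $\TFAb_{r+1}\leq_{tc}\FD_1\leq_{tc}\FD_d\leq_B\TFAb_r$. This contradicts Theorem~\ref{thm:HT}.
\end{proof}

\subsection{The hypothesis on the class}

For a class $K$ that is not effective $\Sigma_3$, one might hope that $K\leq_{tc}\FD_1$ whenever isomorphism agrees on $K^2$ with an effective $\Sigma_3$ relation. This fails already for $\Pi_3$ classes.

\begin{prop}
\label{prop:sharp}
There is an effective $\Pi_3$ class $K$ on which isomorphism agrees with an effective $\Pi_2$ relation, but for which $K\not\leq_{tc}\FD_1$.
\end{prop}

\begin{proof}
Use binary relation symbols $<_n$ for $n\in\omega$. Let $K$ consist of the structures in which each $<_n$ is a linear ordering of type $\omega$ or $\omega^*$, and the domains of these orderings partition the universe. This class is effective $\Pi_3$ and has continuum many isomorphism types. Two members are isomorphic just if there is no $n$ such that $<_n$ has a least element in one and a greatest element in the other. This condition is effective $\Pi_2$.

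Only countably many types of finite tuples are realized in $K$. Indeed, $\omega$ and $\omega^*$ have the same finite suborderings, so the type of a tuple is determined by the finitely many orderings that it meets and by its positions in them.

Suppose that $\Phi$ is a $tc$-embedding of $K$ in $\FD_1$, and let $\A\in K$. For $m\in\omega$ and for $q$ the type of a transcendental element of $\Phi(\A)$, consider the set of $\pi$ such that $m$ has type $q$ in $\Phi(\A_\pi)$. These countably many sets cover the space of permutations, so one of them is dense in some $[\bar a]$. For an existential formula $\theta$, the condition $\Phi(\A_\pi)\models\theta(m)$ is open in $\pi$. So, for the corresponding $m$ and $q$,
\[ q=\{\theta:\Phi(\A_\pi)\models\theta(m)\text{ for some }\pi\in[\bar a]\}. \]
The right side is determined by $m$ and by the basic clopen sets that meet $C_{\bar a}$, in view of Lemma~\ref{lem:closure}. So it is determined by $m$ and $\tp(\bar a)$. By Lemma~\ref{lem:sigma3}, $q$ determines $\Phi(\A)$ up to isomorphism. Thus the range of $\Phi$ contains only countably many isomorphism types, a contradiction.
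\end{proof}

\section{Functorial embeddings}
\label{sec:functors}

This section proves Theorem~\ref{thm:functor}. When $r\leq d$, the required embeddings are compositions of those in Theorem~\ref{thm:HKM}. There is not even a Borel embedding of $\TFAb_1$ in $\FD_0$, since Vitali equivalence reduces to isomorphism on the former, while isomorphism on the latter reduces to equality on $2^\omega$; see the proof of \cite[Proposition 5.4]{HKM}. The remaining cases follow from the next result, since in each part one of the two inputs is finitely generated and the other is not.

\begin{thm}
\label{thm:collapse}
Suppose that $d<r$.
\begin{enumerate}
\item A functorial Turing operator from $\FD_r$ to $\FD_d$ takes $\Q(t_1,\ldots,t_r)$ and $\bigcup_n\Q(t_1^{1/2^n},t_2,\ldots,t_r)$ to isomorphic fields.
\item If $r\geq2$, a functorial Turing operator from $\TFAb_r$ to $\FD_d$ takes $\Z^r$ and $\Z[\frac12]^r$ to isomorphic fields.
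\end{enumerate}
\end{thm}

Let $\Phi:K\to\FD_d$ be such an operator. We use the theorem of Harrison-Trainor, Melnikov, Miller, and Montalb\'an \cite{HTMMM}, in the uniform version stated in \cite[Theorem 2.6]{HKM}. It provides a single collection of formulas that interprets, in each $\A\in K$, a copy $I(\A)$ of $\Phi(\A)$. The elements of $I(\A)$ are the classes $\langle\bar b\rangle$ of an equivalence relation on a set $D\subseteq\A^{<\omega}$. The set $D$, the equivalence relation, the graphs of the field operations, and the complements of these relations on $D$ are all defined by disjunctions of existential formulas, whose arities may vary.

Existential formulas are preserved by embeddings. So an embedding $f:\A\to\B$ between members of $K$ induces a field embedding $I(f):I(\A)\to I(\B)$, taking $\langle\bar b\rangle$ to $\langle f(\bar b)\rangle$. If $\B\in K$ is the union of a chain of members $\A_n$ of $K$, then $I(\B)$ is the union of the images of the fields $I(\A_n)$.

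In case (1), let $M=\Q(t_1,\ldots,t_r)$, and let $\iota:M\to M$ take $t_1$ to $t_1^2$ and fix the other $t_i$. In case (2), let $M=\Z^r$, with basis $t_1,\ldots,t_r$, and let $\iota$ be multiplication by $2$. In both cases, the second structure in Theorem~\ref{thm:collapse} is the union of a chain in which each inclusion is isomorphic to $\iota$. So it is enough to prove that
\begin{equation}
\label{eq:identity}
I(\iota)\text{ is the identity on }I(M).
\end{equation}

Every tuple in $M$ has the form $\bar f(\bar t)$. Here $\bar f$ is a tuple of rational functions over $\Q$ in case (1), and a tuple of linear forms over $\Z$ in case (2). We say that a statement holds for \emph{generic} $\bar u\in M^r$ if it holds outside the zero set of some nonzero polynomial over $\Z$ in case (1), or outside the zero sets of finitely many nonzero linear forms over $\Z$ in case (2).

\begin{lem}[Specialization]
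\label{lem:specialize}
Suppose that $\bar f_1(\bar t),\ldots,\bar f_n(\bar t)\in D$, and let $P$ be a polynomial over $\Z$. For generic $\bar u\in M^r$, the tuples $\bar f_i(\bar u)$ are defined and lie in $D$, and
\[ P\bigl(\langle\bar f_1(\bar u)\rangle,\ldots,\langle\bar f_n(\bar u)\rangle\bigr)=0\iff P\bigl(\langle\bar f_1(\bar t)\rangle,\ldots,\langle\bar f_n(\bar t)\rangle\bigr)=0. \]
\end{lem}

\begin{proof}
Evaluating $P$ at the classes $\langle\bar f_i(\bar t)\rangle$ and comparing the result with $0$ involves finitely many members of $D$, and finitely many instances of the interpreting relations and their complements. So a single existential formula true of the tuples $\bar f_i(\bar t)$ guarantees both membership in $D$ and the outcome of the comparison. Write the witnesses as $\bar g(\bar t)$. The equations that hold among the entries of these tuples are identities, so they persist when $\bar u$ is substituted for $\bar t$. The finitely many inequations that we need, including those for the denominators, persist for generic $\bar u$.
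\end{proof}

\begin{lem}
\label{lem:grid}
Let $y$ be a function from a cofinite set $X\subseteq\Z$ to a field of characteristic $0$, and let $P$ and $Q$ be nonzero polynomials over $\Z$ in $r$ variables. Suppose that $P(y(\mu_1),\ldots,y(\mu_r))=0$ whenever $\bar\mu\in X^r$ and $Q(\bar\mu)\neq0$. Then $y$ has finite range.
\end{lem}

\begin{proof}
Suppose that the range is infinite. We choose $\mu_1,\ldots,\mu_r\in X$ in turn, so that substituting the $\mu_i$ chosen so far in $Q$, and the corresponding $y(\mu_i)$ in $P$, leaves both polynomials nonzero. At each step, the first requirement excludes finitely many integers and the second excludes finitely many values of $y$. So the choice is possible, and the final tuple contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Suppose that \eqref{eq:identity} fails, and that $I(\iota)$ moves $\langle\bar f(\bar t)\rangle$.

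\medskip
\noindent\textbf{Case (1).} By specialization, for generic $\bar u$ the classes $\langle\bar f(u_1,u_2,\ldots,u_r)\rangle$ and $\langle\bar f(u_1^2,u_2,\ldots,u_r)\rangle$ are defined and distinct. Choose integers $\nu_2,\ldots,\nu_r$ so that the polynomial expressing genericity remains nonzero when they are substituted for its last $r-1$ variables. Put
\[ y(u)=\langle\bar f(u,\nu_2,\ldots,\nu_r)\rangle. \]
For all $u\in M$ other than finitely many rationals, $y(u)$ and $y(u^2)$ are defined and distinct.

Since $d<r$, the elements $y(t_1),\ldots,y(t_r)$ of $I(M)$ satisfy a nonzero polynomial over $\Z$. By specialization and Lemma~\ref{lem:grid}, $y$ takes only finitely many values on the integers. Choose $\mu_0\in\Z$ such that $y(\mu)=y(\mu_0)$ for infinitely many $\mu\in\Z$. If $y(t_1)\neq y(\mu_0)$, then specialization gives $y(\mu)\neq y(\mu_0)$ for all but finitely many $\mu\in\Z$, contrary to this choice. So $y(t_1)=y(\mu_0)$. Specializing once more, we get $y(\mu)=y(\mu_0)$ for all but finitely many $\mu\in\Z$. Then $y(\mu^2)=y(\mu)$ for large $\mu$, a contradiction.

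\medskip
\noindent\textbf{Case (2).} By specialization, for generic $\bar u$ the classes $\langle\bar f(\bar u)\rangle$ and $\langle\bar f(2\bar u)\rangle$ are defined and distinct. Choose $\bar\nu\in\Z^r$ at which none of the linear forms expressing genericity vanishes. Put
\[ y(u)=\langle\bar f(\nu_1u,\ldots,\nu_ru)\rangle. \]
For all nonzero $u\in M$, the value $y(u)$ is defined and $y(2u)\neq y(u)$.

Again, $y(t_1),\ldots,y(t_r)$ satisfy a nonzero polynomial over $\Z$. We specialize $\bar t$ to $(\mu_1t_1,\ldots,\mu_rt_1)$ and apply Lemma~\ref{lem:grid}, with $Q$ the product of the relevant linear forms. This shows that $y(\mu t_1)$ takes only finitely many values for nonzero $\mu\in\Z$. Choose $\mu_0\neq0$ such that $y(\mu t_1)=y(\mu_0t_1)$ for infinitely many $\mu$.

A nonzero linear form vanishes at $(t_1,\mu t_1,t_3,\ldots,t_r)$ for at most one $\mu$. So if $y(t_2)\neq y(\mu_0t_1)$, then specialization gives $y(\mu t_1)\neq y(\mu_0t_1)$ for all but finitely many $\mu$, contrary to the choice of $\mu_0$. Thus $y(t_2)=y(\mu_0t_1)$. The self-embedding of $M$ that doubles $t_2$ and fixes the other $t_i$ induces a self-embedding of $I(M)$. Applying it, we get $y(2t_2)=y(\mu_0t_1)=y(t_2)$, a contradiction.

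\medskip
This proves \eqref{eq:identity} in both cases, and with it Theorems~\ref{thm:collapse} and~\ref{thm:functor}.
\end{proof}

\end{document}
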